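\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ip}{\mathbin{\lrcorner}}

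\title{The classification of Riemannian \texorpdfstring{Spin$^c$}{Spin-c}-twistor spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spinor field $\psi$ on a Riemannian $\Spin^c$-manifold $(M^n,g)$ is a twistor spinor if $\nabla^{g,A}_X\psi=X\cdot\varphi$ for some spinor field $\varphi$ and all vector fields $X$. We classify these spinors for all $n\geq4$, with no assumption on completeness, on the connection $A$, or on the algebraic type of $\psi$. Away from the zeros of $\psi$, the spinor $\psi/|\psi|$ is parallel or a sum of two real Killing spinors for the metric $|\psi|^{-4}g$. Hence this metric, or a cone over it, is locally the product of a K\"ahler metric and a Ricci-flat metric with a parallel spinor. We then classify the compact manifolds that carry twistor spinors. If $M$ is compact and $\psi$ has a zero, then $M$ is conformal to the round sphere or to the one-point compactification of an asymptotically Euclidean K\"ahler modification of $\C^m$, and every K\"ahler modification occurs.
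\end{abstract}

\maketitle

\section{Introduction}

Many special Riemannian geometries are detected by a spinor field that solves a first-order equation. Parallel spinors detect Ricci-flat metrics of special holonomy~\cite{W1989}, and real Killing spinors detect the Einstein metrics whose cones have special holonomy~\cite{B1993}. Coupling the spinor to a $\mathrm U(1)$-connection removes the Einstein condition and brings in all K\"ahler and Sasakian manifolds~\cite{M1997}. These equations, and their variants with imaginary or non-constant coefficients, are special cases of one conformally invariant equation. It is natural to ask which geometries that equation allows.

Let $(M^n,g)$ be a Riemannian $\Spin^c$-manifold with auxiliary connection $A$. A non-trivial spinor field $\psi$ is a \emph{$\Spin^c$-twistor spinor}, also called a \emph{charged conformal Killing spinor}, if there is a spinor field $\varphi$ with
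\begin{equation}\label{eq:twistor}
\nabla^{g,A}_X\psi=X\cdot\varphi\qquad\text{for all }X\in\mathfrak X(M).
\end{equation}
Necessarily $\varphi=-\frac1nD^A\psi$, where $D^A$ is the Dirac operator. Generalized Killing spinors are the solutions for which $\varphi$ is a complex function times $\psi$.

In the spin case, the theory is due to Lichnerowicz~\cite{L1988}, Friedrich~\cite{F1990}, and K\"uhnel and Rademacher~\cite{KR1998}, among others; see also~\cite{BFGK1991}. Away from its zeros, a twistor spinor is conformally equivalent to a parallel spinor or to a sum of two real Killing spinors. The only compact manifold on which it can vanish is the conformal round sphere.

In the $\Spin^c$ case, most results assume that $\varphi$ is proportional to $\psi$. Moroianu~\cite{M1997} classified parallel and real Killing spinors. Herzlich and Moroianu~\cite{HM1999} treated real Killing functions, and Gro\ss e and Nakad~\cite{GN2015} treated complex ones. Lockman~\cite{Lo2025} and Carmona Jim\'enez~\cite{CJ2026} studied imaginary Killing functions under weak completeness hypotheses; the latter article is our starting point. Pure Killing spinors and dimensions two and three have since been treated in~\cite{GS2026,CGS2026a,CGS2026b}.

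Much less is known about the full equation~\eqref{eq:twistor}. In dimensions three and four it is the condition for placing a supersymmetric field theory on a curved space, and it was studied locally in~\cite{KTZ2012,DFS2012}. Lischewski~\cite{Li2015} derived its integrability conditions in every dimension and analysed it locally up to dimension five. To our knowledge, no classification was available for $n\geq6$, even locally. The obstacle is the curvature of $A$. It enters the derivative of $\varphi$ through an imaginary $1$-form and an imaginary $3$-form, so that neither the classical argument nor conformal holonomy applies.

Our first result removes this obstacle in every dimension $n\geq4$. In Theorem~\ref{thm:main} we prove that
\[
Q_\psi=|\psi|^2|\varphi|^2-\sum_{j=1}^n\bigl(\mathrm{Re}\langle\varphi,e_j\cdot\psi\rangle\bigr)^2
\]
is a non-negative constant, and that it determines the geometry of $\hat g=|\psi|^{-4}g$. If $Q_\psi=0$, then $\psi/|\psi|$ is parallel for $\hat g$. If $Q_\psi>0$, then $\psi$ has no zeros and $\psi/|\psi|$ is a sum of two real Killing spinors for $\hat g$, with Killing numbers $\pm\sqrt{Q_\psi}$. Thus $\hat g$, or a cone over it, is locally the product of a K\"ahler metric and a Ricci-flat metric with a parallel spinor. The theorem is false for $n=3$. Its proof does not use the orbit structure of the spin representation, which is not known in high dimensions.

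Our second result is the classification in the compact case (Theorems~\ref{thm:zero}, \ref{thm:compact} and~\ref{thm:realization}). Besides manifolds with parallel or real Killing spinors, there is a third family, which has no counterpart in spin geometry. It consists of conformal one-point compactifications of asymptotically Euclidean K\"ahler manifolds, and the spinor vanishes exactly at the added point. We determine all smooth manifolds that arise in this way. In dimension four they are $S^4$ and the connected sums of copies of $\overline{\CP}{}^2$. In particular, Lichnerowicz's characterization of the sphere remains true in odd dimensions $n\geq5$ and fails in every even dimension $n\geq4$.

Section~\ref{sec:prelim} fixes conventions and states the results that we quote. Section~\ref{sec:examples} derives the integrability conditions and presents examples. Section~\ref{sec:main} proves the local classification, first away from the zeros of the spinor and then near them. Section~\ref{sec:compact} treats compact manifolds.

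\section{Preliminaries}\label{sec:prelim}

Throughout, $(M,g)$ is a connected Riemannian $\Spin^c$-manifold of dimension $n\geq3$, without boundary. We write $\Sigma$ for its spinor bundle, $i\Omega$ for the curvature of the unitary connection $A$ on the determinant line bundle, and $\nabla=\nabla^{g,A}$. The Hermitian product $\langle\cdot,\cdot\rangle$ on $\Sigma$ is linear in the first entry, and $(\cdot,\cdot)$ is its real part.

From now on Clifford products are written by juxtaposition, with $XX=-|X|^2$. We identify vectors with $1$-forms, and forms with elements of the Clifford algebra. For an orthonormal frame $\{e_j\}$, the $2$-forms $e_je_k$ with $j<k$ are orthonormal. We extend $g$ complex bilinearly. For complex $2$-forms $\rho,\sigma,\tau$, the Clifford commutator and the adjoint on $\Sigma$ satisfy
\[
[\sigma,X]=2X\ip\sigma,\qquad g([\rho,\sigma],\tau)=g(\rho,[\sigma,\tau]),\qquad \sigma^*=-\bar\sigma .
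\]
For a spinor $\chi$, the symbol $TM\cdot\chi$ denotes the \emph{real} subspace $\{X\chi:X\in TM\}$. Note that $(X\chi,Y\chi)=g(X,Y)|\chi|^2$.

We set $R_{XY}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and define a symmetric endomorphism $\mathcal R$ of $\Lambda^2M$ by $g(\mathcal R(X\wedge Y),X'\wedge Y')=g(R_{XY}X',Y')$. Then
\begin{equation}\label{eq:curv}
2R_{XY}\chi=\mathcal R(X\wedge Y)\chi+i\Omega(X,Y)\chi,\qquad \sum_ke_k\,\mathcal R(X\wedge e_k)=-\Ric(X).
\end{equation}
The Schouten tensor $P$ and the Weyl tensor $W$ are given by
\[
P=\frac1{n-2}\Bigl(\Ric-\frac{\scal}{2(n-1)}\Id\Bigr),\qquad W(X\wedge Y)=\mathcal R(X\wedge Y)-YP(X)+XP(Y).
\]
Like $\mathcal R$, the endomorphism $W$ of $\Lambda^2M$ is symmetric. It is convenient to put $F=\frac1{n-2}\Omega$.

\subsection{Parallel and real Killing spinors}

A \emph{real Killing spinor} satisfies $\nabla_X\chi=\lambda X\chi$ for a constant $\lambda\in\R\smallsetminus\{0\}$, its Killing number.

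\begin{theorem}[Moroianu, {\cite[Secs.~3 and~4]{M1997}}]\label{thm:moroianu}
\leavevmode
\begin{enumerate}
\item Let $\chi\neq0$ be a parallel spinor. The distribution $\K=\{X:iX\chi\in TM\cdot\chi\}$ is parallel, and $(JX)\chi=iX\chi$ defines a parallel orthogonal complex structure on it. For every $X$ we have $X\ip\Omega\in\K$ and
\begin{equation}\label{eq:ricci}
\Ric(X)=J(X\ip\Omega).
\end{equation}
Locally, $M$ is the product of a K\"ahler manifold tangent to $\K$ and a Ricci-flat spin manifold with a parallel spinor tangent to $\K^\perp$. The splitting is global if $M$ is complete and simply connected. If $\K=TM$, the $\Spin^c$-structure and $A$ are the canonical ones of the K\"ahler manifold $(M,g,J)$. Conversely, these canonical data always admit a parallel spinor.
\item If $M$ carries a non-trivial real Killing spinor with Killing number $\lambda$, then the Riemannian cone over $(M,4\lambda^2g)$ carries a non-trivial parallel spinor. If moreover $M$ is complete and simply connected, then $A$ is flat or $(M,4\lambda^2g)$ is Sasakian.
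\end{enumerate}
\end{theorem}

\subsection{Conformal changes}

Let $\hat g=e^{2f}g$, and keep $A$ fixed. Under the usual isometric identification of the spinor bundles, Clifford multiplication by $X$ with respect to $\hat g$ is $e^fX$, and
\[
\hat\nabla_X\chi=\nabla_X\chi-\tfrac12X(\grad f)\chi-\tfrac12df(X)\chi;
\]
see~\cite{BFGK1991,Li2015}. Consequently, $(\psi,\varphi)$ solves~\eqref{eq:twistor} for $g$ if and only if
\begin{equation}\label{eq:conformal}
\hat\psi=e^{f/2}\psi,\qquad\hat\varphi=e^{-f/2}\bigl(\varphi-\tfrac12(\grad f)\psi\bigr)
\end{equation}
solves it for $\hat g$.

\subsection{Asymptotically Euclidean ends}

On $\{y\in\R^n:r=|y|\geq R_0\}$, we write $u=O(r^{-s})$ if, for every $k\geq0$, the $k$-th derivatives of $u$ are bounded by a constant times $r^{-s-k}$. An \emph{asymptotically Euclidean (AE) end} is such a region with a metric $g_{jk}=\delta_{jk}+O(r^{-2})$. Its curvature tends to zero at infinity, and $\mathrm{Hess}\,r^2=2g+O(r^{-2})$. We always take $R_0$ so large that
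\begin{equation}\label{eq:convex}
\mathrm{Hess}\,r^2\geq g.
\end{equation}
A connected non-compact manifold is \emph{AE} if it is the union of a compact set and finitely many AE ends. In Section~\ref{sec:compact} we use the following two classical results.

\begin{theorem}[{\cite[Thm.~9.2]{LP1987}}, with Schauder estimates]\label{thm:laplace}
Let $N^n$ be an AE manifold with one end, and let $0<s<n-2$. For every smooth function $w=O(r^{-s-2})$ there is a smooth function $v=O(r^{-s})$ with $\Delta v=w$.
\end{theorem}

By the maximum principle, $v$ is the only solution that tends to zero at infinity.

\begin{theorem}[Kohn--Rossi, \cite{KoR1965}]\label{thm:KR}
Let $D$ be a compact connected domain with smooth strictly pseudoconvex boundary in a complex manifold of complex dimension at least two. Then $\partial D$ is connected, and every function holomorphic near $\partial D$ extends holomorphically to $D$.
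\end{theorem}

\section{Motivation and examples}\label{sec:examples}

\subsection{Basic properties}

The following integrability conditions are due to Lischewski~\cite{Li2015}. We derive them here because our argument depends on their exact coefficients.

\begin{proposition}\label{prop:integrability}
Every solution of~\eqref{eq:twistor} satisfies
\begin{gather}
2\nabla_X\varphi=P(X)\psi-i(X\ip F)\psi-\frac{i}{n-1}XF\psi,\label{eq:prolong}\\
W(\sigma)\psi+iH(\sigma)\psi=0,\qquad H(\sigma):=(n-4)g(F,\sigma)+\frac12[\sigma,F]-\frac{2}{n-1}\sigma F,\label{eq:weyl}
\end{gather}
for all vectors $X$ and all $2$-forms $\sigma$.
\end{proposition}

\begin{proof}
Put $K_j=2\nabla_{e_j}\varphi$ and $L=\sum_je_jK_j$. Differentiating~\eqref{eq:twistor} and using~\eqref{eq:curv}, we get
\begin{equation}\label{eq:second}
\mathcal R(e_j\wedge e_k)\psi+i\Omega(e_j,e_k)\psi=e_kK_j-e_jK_k.
\end{equation}
Multiplying by $e_k$ and summing over $k$ gives
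\[
-\Ric(e_j)\psi+i(e_j\ip\Omega)\psi=-(n-2)K_j+e_jL.
\]
Multiplying this by $e_j$ and summing gives $(\scal+2i\Omega)\psi=-2(n-1)L$. We eliminate $L$ and obtain~\eqref{eq:prolong}. Now let $\sigma=e_je_k$ with $j\neq k$. From $[F,X]=2X\ip F$ we find
\[
e_k(e_j\ip F)-e_j(e_k\ip F)=\tfrac12[\sigma,F]-2g(F,\sigma).
\]
With this identity, substituting~\eqref{eq:prolong} into~\eqref{eq:second} yields~\eqref{eq:weyl}.
\end{proof}

\begin{lemma}\label{lem:isolated}
If a twistor spinor $\psi$ vanishes at $p$, then $\varphi(p)\neq0$ and $p$ is an isolated zero. Moreover, every twistor spinor on the complement of a point extends to a twistor spinor on $M$.
\end{lemma}

\begin{proof}
By~\eqref{eq:twistor} and~\eqref{eq:prolong}, the pair $(\psi,\varphi)$ is parallel for a smooth connection on $\Sigma\oplus\Sigma$, so it never vanishes. If $\psi(p)=0$, the map $X\mapsto\nabla_X\psi=X\varphi(p)$ is therefore injective, and the zero is isolated.

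A parallel section over a punctured ball is bounded near the centre, by Gronwall's inequality along the radii. Its derivatives are then bounded, so it extends continuously. The differential equation shows that the extension is smooth and parallel.
\end{proof}

We denote the zero set of $\psi$ by $Z$ and put $M^\circ=M\smallsetminus Z$. This set is connected and dense. On it we define
\[
\hat g=|\psi|^{-4}g,\qquad\hat\psi=\psi/|\psi|.
\]
By~\eqref{eq:conformal}, $\hat\psi$ is a twistor spinor of unit length for $\hat g$. Following Friedrich~\cite{F1990}, we consider the smooth function
\[
Q_\psi=|\psi|^2|\varphi|^2-\sum_j(\varphi,e_j\psi)^2 .
\]
It vanishes on $Z$. On $M^\circ$ it equals $|\psi|^2|\varphi^\perp|^2$, where $\varphi^\perp$ is the component of $\varphi$ orthogonal to $TM\cdot\psi$. Thus $Q_\psi$ is non-negative and, by~\eqref{eq:conformal}, conformally invariant.

When $A$ is flat, \eqref{eq:prolong} shows at once that $\nabla_X\varphi\in TM\cdot\psi$. The classical theory rests on this inclusion. For general $A$, the last two terms of~\eqref{eq:prolong} have no evident reason to lie in $TM\cdot\psi$. We will prove that each of them does when $n\geq4$.

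\subsection{Examples}

\begin{example}\label{ex:killing}
Suppose that $\nabla_X\psi=i\mu X\psi$ for a real function $\mu\not\equiv0$, and define the Dirac current $V$ by $g(V,X)=i\langle X\psi,\psi\rangle$. Then
\[
Q_\psi=\mu^2q_\psi,\qquad q_\psi=|\psi|^4-|V|^2 .
\]
Here $q_\psi$ is the constant that separates type~I ($q_\psi=0$) from type~II ($q_\psi>0$) in~\cite{GN2015,CJ2026}. If instead $\nabla_X\psi=\nu X\psi$ for a real function $\nu$, then $|\psi|$ is constant and $Q_\psi=\nu^2|\psi|^4$. In dimension three there are examples with $\nu$ non-constant~\cite{HM1999}, so $Q_\psi$ need not be constant when $n=3$.
\end{example}

\begin{example}\label{ex:cone}
Consider the K\"ahler cone over a non-Einstein Sasakian manifold, with its canonical unit parallel spinor $\chi$. The Euler field $E=r\partial_r$ satisfies $\nabla E=\Id$. Hence $\psi=\chi+E\chi$ is a twistor spinor with $\varphi=\chi$, and $Q_\psi=(1+r^2)-r^2=1$. So the case $Q_\psi>0$ occurs with non-flat $A$ in even dimensions, and not only on Sasakian manifolds.
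\end{example}

The next example shows that Lichnerowicz's theorem does not carry over unchanged. The spinor in it is a component of one of the K\"ahlerian Killing spinors of~\cite{HMU2006}.

\begin{example}\label{ex:CP}
Equip $\CP^m$ with the Fubini--Study metric and the spinor bundle $\Lambda^{0,*}\otimes\mathcal O(-1)$. Let $s\neq0$ be a holomorphic section of $\mathcal O(1)$. In a suitable affine chart, $\nabla s=-\theta\otimes s$ with $\theta=\partial\log(1+|z|^2)$, and $\nabla^{1,0}\theta=\theta\otimes\theta$. Hence $\nabla^{1,0}\nabla s=0$.

Regard $\bar s$ as a section of $\mathcal O(-1)$ and put $\psi=\nabla\bar s\in\Gamma(\Lambda^{0,1}\otimes\mathcal O(-1))$. Then $\nabla^{0,1}\psi=0$, while $\nabla^{1,0}\psi$ is the curvature of $\mathcal O(-1)$ applied to $\bar s$. Thus $\nabla_X\psi$ is a constant multiple of $g(X^{1,0},\cdot)\otimes\bar s$, that is, of the Clifford product $X\bar s$. So $\psi$ is a twistor spinor. It vanishes at $z=0$ and nowhere else, because $s$ vanishes transversally along the hyperplane at infinity.
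\end{example}

\section{On \texorpdfstring{Spin$^c$}{Spin-c}-twistor spinors}\label{sec:main}

We first work on $M^\circ$ (Subsection~\ref{sec:nonvanishing}) and then near a zero (Subsection~\ref{sec:vanishing}). The standing hypothesis is the following.
\begin{itemize}
\item[(H)] $(M,g)$ has dimension $n\geq4$, and $\psi$ is a non-trivial solution of~\eqref{eq:twistor}.
\end{itemize}
We write $m=\lfloor n/2\rfloor$, so that $\Sigma$ has rank $2^m$.

\subsection{Where the spinor does not vanish}\label{sec:nonvanishing}

The proof that $\nabla_X\varphi\in TM\cdot\psi$ has four steps:
\begin{enumerate}
\item for $n\geq5$, the symmetry of $W$ forces $\psi$ to be an eigenvector of $F$ (Lemma~\ref{lem:step1});
\item for $n=4$, a differential argument gives the same conclusion (Lemma~\ref{lem:step2});
\item a positivity argument produces complex $2$-forms that annihilate $\psi$ (Lemma~\ref{lem:step3});
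\item these $2$-forms force $i(X\ip F)\psi\in TM\cdot\psi$ (Lemma~\ref{lem:step4}).
\end{enumerate}
Except for the second, the steps take place at a single point of $M^\circ$ and use only~\eqref{eq:weyl}. In them we normalize $|\psi|=1$ at that point.

\begin{lemma}\label{lem:step1}
Assume \textup{(H)} and fix a point of $M^\circ$. If $n\geq5$, or if $n=4$ and $\psi$ is a half-spinor at that point, then $F\psi=it\psi$ for some $t\in\R$.
\end{lemma}

\begin{proof}
Let $a\in\End(\Sigma)$ be the orthogonal projection onto $\C\psi$, and let $b=[F,a]$. The operator $b$ is Hermitian and has rank at most two. It suffices to show that $b=0$.

For a real $2$-form $\sigma$, equation~\eqref{eq:weyl} and its adjoint read
\[
W(\sigma)a=-iH(\sigma)a,\qquad aW(\sigma)=-iaH(\sigma)^*.
\]
In the sums below, $\sigma$ runs through the basis $e_je_k$, $j<k$. Since $W$ is symmetric, we have $\sum W(\sigma)a\sigma=\sum\sigma aW(\sigma)$. This eliminates the Weyl tensor:
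\begin{equation}\label{eq:eliminate}
\sum H(\sigma)a\sigma=\sum\sigma aH(\sigma)^*.
\end{equation}
Define $C(x)=\sum\sigma x\sigma$ for $x\in\End(\Sigma)$, and put $c=\frac12-\frac2{n-1}$. Then
\[
H(\sigma)=(n-4)g(F,\sigma)+c\,\sigma F-\tfrac12F\sigma,\qquad H(\sigma)^*=(n-4)g(F,\sigma)+c\,F\sigma-\tfrac12\sigma F,
\]
so~\eqref{eq:eliminate} becomes
\[
(n-4)aF+c\,C(Fa)-\tfrac12F\,C(a)=(n-4)Fa+c\,C(aF)-\tfrac12C(a)F .
\]
The map $C$ is $\Spin(n)$-equivariant, so $[F,C(a)]=C(b)$. The last equation is therefore equivalent to
\[
C(b)=-\tfrac12(n-1)(n-4)\,b .
\]
On a $p$-form $x$ we have $\sum_je_jxe_j=(-1)^{p+1}(n-2p)x$. Applying this twice gives
\[
C(x)=\tfrac12\bigl(n-(n-2p)^2\bigr)x .
\]
The two eigenvalues agree exactly when $(n-2p)^2=(n-2)^2$. Hence $b$ is the sum of a complex $1$-form and a complex $(n-1)$-form.

Suppose that $n$ is odd. The volume element acts by a scalar, so $b$ is multiplication by a complex vector. Since $b$ is Hermitian, $b=iX$ with $X$ real. If $X\neq0$, then $b$ has rank $2^m\geq4$, which is impossible.

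Suppose that $n$ is even. Then $b$ interchanges $\Sigma^+$ and $\Sigma^-$. Its restriction to $\Sigma^+$ is multiplication by a complex vector $Y$, and its restriction to $\Sigma^-$ is the adjoint map. Assume that $Y\neq0$. Either $g(Y,Y)\neq0$ and $Y$ is invertible, or $Y$ is a multiple of $e_1+ie_2$ in some orthonormal basis. In the second case its kernel in $\Sigma^+$ is an eigenspace of $e_1e_2$, which has half the dimension of $\Sigma^+$. In both cases $b$ has rank at least $2^{m-1}$, which is impossible for $n\geq6$. Finally, if $n=4$ and $\psi$ is a half-spinor, then $a$ and $b$ preserve $\Sigma^\pm$. As $b$ also interchanges them, $b=0$.
\end{proof}

\begin{lemma}\label{lem:step2}
Assume \textup{(H)} and $n=4$. Then $F\psi\in i\R\psi$ at every point of $M^\circ$.
\end{lemma}

\begin{proof}
The half-spinor components satisfy $\nabla_X\psi^\pm=X\varphi^\mp$. By Lemma~\ref{lem:step1}, we only need to consider the open set where both are nonzero, and there $F\psi^\pm=it_\pm\psi^\pm$. Suppose that $t_+\neq t_-$ at some point. The two components play symmetric roles, so we may restrict to a connected open set on which $t_+\neq t_-$ and $t_+\neq0$. These conditions are conformally invariant, so we may also assume that $|\psi^+|=1$.

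Differentiating $|\psi^+|^2$ gives $(\varphi^-,X\psi^+)=0$ for all $X$. Since $TM\cdot\psi^+=\Sigma^-$ for dimensional reasons, $\psi^+$ is parallel and $\K=TM$. So $(g,J)$ is a K\"ahler structure. By~\eqref{eq:ricci}, $\Ric(e_j)\psi^+=i(e_j\ip\Omega)\psi^+$. Multiplying by $e_j$ and summing, we get $\scal=4t_+\neq0$.

Let $\Lambda^2_+$ be the orthogonal complement of the $2$-forms that annihilate $\Sigma^+$. It is one of the two eigenbundles of the Hodge star, and it contains the K\"ahler form $\omega_J$. Write $\psi^-=Y\psi^+$ for a real vector field $Y$. Then $(\nabla_XY)\psi^+=X\varphi^+$, and so
\[
g(\nabla_XY,X')=(X\varphi^+,X'\psi^+)=g(X,X')(\varphi^+,\psi^+)+\bigl((X\wedge X')\varphi^+,\psi^+\bigr).
\]
Thus $\nabla Y=\alpha\,\Id+\beta$ for a function $\alpha$ and a section $\beta$ of $\Lambda^2_+$. In particular, $Y$ is a conformal vector field.

On a K\"ahler surface with $\scal\neq0$, the restriction of $W$ to $\Lambda^2_+$ has exactly one simple eigenvalue, and $\omega_J$ spans the corresponding eigenspace~\cite{D1983}. The local flow of $Y$ therefore preserves $J$. This means that $\beta$ commutes with $J$, so $\beta=hJ$ for a function $h$. Now $dY^\flat=2h\,\omega_J$ and $d(JY)^\flat=2\alpha\,\omega_J$. Hence $dh\wedge\omega_J=d\alpha\wedge\omega_J=0$, and $h$ and $\alpha$ are constant.

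It follows that $\nabla Y$ is parallel, so $\Ric(Y)=0$. By~\eqref{eq:ricci}, $[F,Y]=2Y\ip F=0$. Then $F\psi^-=YF\psi^+=it_+\psi^-$, which contradicts $t_+\neq t_-$.
\end{proof}

We now know that $F\psi=it\psi$ on $M^\circ$ in every dimension $n\geq4$. At a fixed point, define the real symmetric endomorphism $B=W+\frac{2t}{n-1}\Id$ of $\Lambda^2$. Equation~\eqref{eq:weyl} takes the form
\begin{equation}\label{eq:reduced}
\Bigl(B(\sigma)+\frac i2[\sigma,F]\Bigr)\psi=-i(n-4)g(F,\sigma)\psi ,
\end{equation}
and by linearity it holds for all complex $2$-forms $\sigma$. We also define a real $2$-form $\omega$ by
\[
\langle\sigma\psi,\psi\rangle=i\,g(\omega,\sigma).
\]
As $\psi$ is an eigenvector of the skew-Hermitian operator $F$, we have $\langle[F,\sigma]\psi,\psi\rangle=0$ for all $\sigma$. Equivalently, $[\omega,F]=0$.

\begin{lemma}\label{lem:step3}
Assume \textup{(H)} and fix a point of $M^\circ$. Let $\sigma$ be a complex $2$-form with
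\[
[\omega,\sigma]=2i\ell\sigma,\qquad[F,\sigma]=2if\sigma,
\]
where $\ell\geq0$ and $f\in\R\smallsetminus\{0\}$. Then $\sigma\psi=0$.
\end{lemma}

\begin{proof}
We first show that $B$ commutes with $\ad_\omega=[\omega,\cdot\,]$. Apply~\eqref{eq:reduced} to a real $2$-form $\tau$ and take the Hermitian product with $\tau\psi$. The right-hand side is real. So is the contribution of the second term on the left, because $[\tau,F]\psi=(it-F)\tau\psi$ and $it-F$ is skew-Hermitian. Hence
\[
0=2i\,\mathrm{Im}\langle B(\tau)\psi,\tau\psi\rangle=-\langle[\tau,B(\tau)]\psi,\psi\rangle=-i\,g([\omega,\tau],B(\tau)).
\]
Thus $B\circ\ad_\omega$ is skew-symmetric. Since $B$ is symmetric and $\ad_\omega$ is skew-symmetric, they commute.

Next, $2if\,g(F,\sigma)=g(F,[F,\sigma])=0$, so $\sigma$ and $\bar\sigma$ are orthogonal to $F$. Equation~\eqref{eq:reduced} for these two forms gives
\begin{equation}\label{eq:two}
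\bigl(B(\sigma)+f\sigma\bigr)\psi=0,\qquad\bigl(B(\bar\sigma)-f\bar\sigma\bigr)\psi=0 .
\end{equation}
Put $\rho=B(\sigma)-f\sigma$. The second equation says that $\bar\rho\psi=0$. By the first paragraph, $[\omega,\rho]=2i\ell\rho$. Therefore
\[
-|\rho\psi|^2=|\bar\rho\psi|^2-|\rho\psi|^2=-\langle[\rho,\bar\rho]\psi,\psi\rangle=-i\,g([\omega,\rho],\bar\rho)=2\ell\,g(\rho,\bar\rho)\geq0 .
\]
So $\rho\psi=0$. Subtracting this from the first equation in~\eqref{eq:two} gives $2f\sigma\psi=0$.
\end{proof}

\begin{lemma}\label{lem:step4}
Assume \textup{(H)}. At every point of $M^\circ$ and for every vector $X$, we have $i(X\ip F)\psi\in TM\cdot\psi$.
\end{lemma}

\begin{proof}
Since $\omega$ and $F$ commute, there is an orthonormal basis, not necessarily oriented, in which
\[
\omega=\sum_{j=1}^m\ell_j\tau_j,\qquad F=\sum_{j=1}^mf_j\tau_j,\qquad\tau_j=e_{2j-1}e_{2j},\qquad\ell_j\geq0 .
\]
Put $\zeta_j=\frac12(e_{2j-1}-ie_{2j})$, so that $[\tau_j,\zeta_k]=2i\delta_{jk}\zeta_k$. We claim that
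\begin{equation}\label{eq:claim}
f_j\neq0\quad\Longrightarrow\quad\zeta_j\psi=0 .
\end{equation}
The lemma follows from this. Indeed, $\zeta_j\psi=0$ means that $ie_{2j}\psi=e_{2j-1}\psi$ and $ie_{2j-1}\psi=-e_{2j}\psi$, and $X\ip F$ is a combination of the vectors $e_{2j-1},e_{2j}$ with $f_j\neq0$.

If $n$ is odd and $f_j\neq0$, Lemma~\ref{lem:step3} applies to $\sigma=e_n\zeta_j$. Since $e_n$ is invertible, this proves~\eqref{eq:claim}.

Let $n$ be even. For $I\subset\{1,\dots,m\}$, let $\Sigma_I$ be the subspace on which $\tau_j=-i$ for $j\in I$ and $\tau_j=i$ for $j\notin I$. These subspaces are mutually orthogonal complex lines that span $\Sigma$. If $j\in I$, then $\zeta_j$ maps $\Sigma_I$ isomorphically onto $\Sigma_{I\smallsetminus\{j\}}$, and $\bar\zeta_j$ annihilates it. If $j\notin I$, then $\bar\zeta_j$ maps $\Sigma_I$ isomorphically onto $\Sigma_{I\cup\{j\}}$, and $\zeta_j$ annihilates it. Write $\psi=\sum\psi_I$ and $\I=\{I:\psi_I\neq0\}$. For $j\neq k$, we have the following facts.
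\begin{itemize}
\item[(a)] If $f_j+f_k\neq0$, no member of $\I$ contains both $j$ and $k$. This is Lemma~\ref{lem:step3} for $\zeta_j\zeta_k$.
\item[(b)] If $f_j\neq f_k$ and $\ell_j\geq\ell_k$, every member of $\I$ that contains $j$ also contains $k$. This is Lemma~\ref{lem:step3} for $\zeta_j\bar\zeta_k$.
\item[(c)] The sum $\sum_{l\in I}f_l$ is the same for all $I\in\I$, because $\psi$ is an eigenvector of $F$.
\item[(d)] $\langle\zeta_j\zeta_k\psi,\psi\rangle=\langle\zeta_j\bar\zeta_k\psi,\psi\rangle=0$, because $\omega$ is a combination of $\tau_1,\dots,\tau_m$.
\item[(e)] Some member of $\I$ omits $j$, because $\sum_{I\not\ni j}|\psi_I|^2-\sum_{I\ni j}|\psi_I|^2=\ell_j\geq0$.
\end{itemize}

Let $U$ be the union of the members of $\I$. If~\eqref{eq:claim} fails, there is $j\in U$ with $f_j\neq0$. Consider any $k\in U$ with $f_k\neq f_j$. By~(b), applied to $(j,k)$ or to $(k,j)$, some member of $\I$ contains both indices. So $f_k=-f_j$ by~(a). Hence $U$ is the disjoint union of the sets $U_\pm=\{k\in U:f_k=\pm f_j\}$. By~(a) again, each member of $\I$ has at most one element in $U_+$ and at most one in $U_-$.

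Suppose that $U_-=\emptyset$. Then $\{j\}\in\I$, and by~(c) all members of $\I$ are singletons. By~(e), $\{k\}\in\I$ for some $k\neq j$. It follows that
\[
\langle\zeta_j\bar\zeta_k\psi,\psi\rangle=\langle\zeta_j\bar\zeta_k\psi_{\{j\}},\psi_{\{k\}}\rangle\neq0,
\]
since both entries on the right are nonzero vectors of the line $\Sigma_{\{k\}}$. This contradicts~(d).

Suppose that there is $k\in U_-$. We saw that $\{j,k\}\in\I$, so the sum in~(c) is zero. Thus every non-empty member of $\I$ has exactly one element in each of $U_+$ and $U_-$. Choose $k_0\in U$ with $\ell_{k_0}$ minimal. Every non-empty member of $\I$ contains an index $l$ with $f_l=-f_{k_0}$, and hence contains $k_0$ by~(b). By~(e), the empty set belongs to $\I$. It follows that
\[
\langle\zeta_j\zeta_k\psi,\psi\rangle=\langle\zeta_j\zeta_k\psi_{\{j,k\}},\psi_\emptyset\rangle\neq0,
\]
which again contradicts~(d). This proves~\eqref{eq:claim}.
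\end{proof}

With these four lemmas, the argument of the spin case~\cite{F1990} goes through, and we obtain the local classification.

\begin{theorem}\label{thm:main}
Let $(M^n,g)$ be a connected Riemannian $\Spin^c$-manifold of dimension $n\geq4$, and let $\psi$ be a twistor spinor. Then $Q_\psi$ is a non-negative constant. Put $\hat g=|\psi|^{-4}g$ and $\hat\psi=\psi/|\psi|$ away from the zeros of $\psi$.
\begin{enumerate}
\item If $Q_\psi=0$, then $\hat\psi$ is parallel for $\hat g$. The metric $\hat g$ is locally the product of a K\"ahler metric and a Ricci-flat metric with a parallel spinor.
\item If $Q_\psi>0$, then $\psi$ has no zeros, and $\hat\psi=\psi_++\psi_-$, where $\psi_\pm$ are real Killing spinors for $\hat g$ with Killing numbers $\pm\sqrt{Q_\psi}$. One of them may be zero. The cone over $(M,4Q_\psi\,\hat g)$ is locally a product as in~\textup{(1)}.
\end{enumerate}
Either factor in these products may be a point. Conversely, every nonzero parallel spinor or nonzero sum of real Killing spinors for a metric conformal to $g$ determines a twistor spinor for $g$.
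\end{theorem}

\begin{proof}
We work on $(M^\circ,\hat g)$ and drop the hats, so that $|\psi|=1$. Differentiating this identity gives
\begin{equation}\label{eq:unit}
(\varphi,X\psi)=0\qquad\text{for all }X.
\end{equation}
In particular $Q_\psi=|\varphi|^2$. Differentiating~\eqref{eq:unit} along $Y$, we get
\[
(\nabla_Y\varphi,X\psi)=-(\varphi,XY\varphi)=|\varphi|^2g(X,Y).
\]
So the orthogonal projection of $\nabla_Y\varphi$ onto $TM\cdot\psi$ is $|\varphi|^2Y\psi$. On the other hand, by Lemmas~\ref{lem:step1} and~\ref{lem:step2}, equation~\eqref{eq:prolong} reads
\[
2\nabla_Y\varphi=P(Y)\psi-i(Y\ip F)\psi+\frac{t}{n-1}Y\psi .
\]
By Lemma~\ref{lem:step4}, the right-hand side lies in $TM\cdot\psi$. Therefore
\begin{equation}\label{eq:closed}
\nabla_Y\psi=Y\varphi,\qquad\nabla_Y\varphi=|\varphi|^2\,Y\psi .
\end{equation}
By~\eqref{eq:unit} and~\eqref{eq:closed}, the function $Q_\psi=|\varphi|^2$ is constant on the connected set $M^\circ$. By continuity it is constant on $M$, and it is zero if $Z\neq\emptyset$.

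If $Q_\psi=0$, then $\varphi=0$ and $\psi$ is parallel. If $Q_\psi=\lambda^2$ with $\lambda>0$, then~\eqref{eq:closed} shows that $\psi_\pm=\frac12(\psi\pm\lambda^{-1}\varphi)$ satisfy $\nabla_Y\psi_\pm=\pm\lambda Y\psi_\pm$. The statements on the metric follow from Theorem~\ref{thm:moroianu}, and the converse follows from~\eqref{eq:conformal}.
\end{proof}

\begin{remark}
By Example~\ref{ex:killing}, the bound $n\geq4$ is sharp. For generalized imaginary Killing spinors, the two alternatives are exactly type~I and type~II. The constancy of $Q_\psi$ also gives a common explanation, for $n\geq4$, of two known facts: real Killing functions are constant~\cite{HM1999}, and so are imaginary Killing functions of type~II~\cite{GN2015,CJ2026}.
\end{remark}

\subsection{Where the spinor vanishes}\label{sec:vanishing}

If $Z\neq\emptyset$, then $\hat\psi$ is parallel by Theorem~\ref{thm:main}. We denote by $\K$ the associated parallel distribution on $(M^\circ,\hat g)$. The next lemma is proved as in the spin case~\cite{KR1998}.

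\begin{lemma}\label{lem:AE}
Assume \textup{(H)}. Every $p\in Z$ has a punctured neighbourhood that is an AE end for $\hat g$.
\end{lemma}

\begin{proof}
Let $x$ be normal coordinates for $g$ at $p$, and put $c=|\varphi(p)|^2>0$. Along a geodesic $\gamma$ starting at $p$, the first two covariant derivatives of $\psi$ are $\dot\gamma\varphi$ and $\dot\gamma\nabla_{\dot\gamma}\varphi$. The second vanishes at $p$, by~\eqref{eq:prolong}. Hence the smooth function $|\psi|^2-c|x|^2$ vanishes to order at least four at $p$. Also $g_{jk}-\delta_{jk}$ vanishes to order at least two. It follows that $\hat g=c^{-2}|x|^{-4}(\delta+h)$, where the $k$-th derivatives of $h$ are bounded by a constant times $|x|^{2-k}$. In the coordinates $y=x/(c|x|^2)$, this says that $\hat g_{jk}=\delta_{jk}+O(r^{-2})$.
\end{proof}

\begin{proposition}\label{prop:local-zero}
Assume \textup{(H)} and $Z\neq\emptyset$. Then one of the following holds:
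\begin{enumerate}
\item $\K=TM^\circ$, so that $n$ is even, $\hat g$ is K\"ahler, and $A$ is its canonical connection;
\item $\K\neq TM^\circ$, and near each zero $\hat g$ is Ricci-flat and $A$ is flat.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\K^\perp\neq0$. At a point of one of the AE ends, choose a unit vector $v\in\K^\perp$ with $dr(v)\geq0$. By~\eqref{eq:convex}, the geodesic with initial velocity $v$ stays in the end and tends to infinity. It remains tangent to $\K^\perp$. By the local splitting in Theorem~\ref{thm:moroianu}, $|\Ric|$ is constant along it. As the curvature tends to zero at infinity, $\Ric$ vanishes at the initial point. By~\eqref{eq:ricci}, so does $\Omega$.
\end{proof}

\section{Compact manifolds with \texorpdfstring{Spin$^c$}{Spin-c}-twistor spinors}\label{sec:compact}

If $M$ is compact and $\psi$ has zeros, then $(M^\circ,\hat g)$ is an AE manifold with a parallel spinor. We begin with the complex geometry of the K\"ahler case.

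\begin{definition}
A \emph{K\"ahler modification of $\C^m$} is a connected complex manifold $N$ that admits a K\"ahler metric, together with a proper holomorphic map $\pi\colon N\to\C^m$ that is a biholomorphism over the complement of a compact set. We denote by $N^\infty=N\cup\{\infty\}$ the compact smooth manifold that has $\pi/|\pi|^2$ as a chart at $\infty$.
\end{definition}

Hein and LeBrun~\cite{HL2016} proved the next statement for metrics that decay to an order greater than $m-1$. Lemma~\ref{lem:AE} only provides order two, which meets their hypothesis only for $m=2$. We therefore include a proof. It obtains holomorphic functions from harmonic functions of slow growth, an idea also used in~\cite{CH2013}.

\begin{lemma}\label{lem:modification}
Let $(N,g,J)$ be an AE K\"ahler manifold of complex dimension $m\geq2$. Then $N$ has one end and is a K\"ahler modification of $\C^m$. For a suitable linear identification $\R^{2m}=\C^m$, we have $\pi=y+O(r^{-1})$.
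\end{lemma}

\begin{proof}
Put $n=2m$, and let $D_R$ be the compact domain obtained by cutting off every end at $r=R$. By~\eqref{eq:convex} and the K\"ahler condition, $r^2$ is strictly plurisubharmonic on the ends. By Theorem~\ref{thm:KR}, $\partial D_R$ is connected, so there is one end.

The Christoffel symbols are $O(r^{-3})$ and $J$ is parallel. Integrating along rays and spheres, we get $J=J_0+O(r^{-2})$ for a constant orthogonal complex structure $J_0$. Let $z$ be a smooth function on $N$ that is complex linear for $J_0$ on the end. Then $\Delta z=O(r^{-3})$. By Theorem~\ref{thm:laplace} with $s=1$, there is a harmonic function $u=z+O(r^{-1})$. We claim that $u$ is holomorphic.

The form $\alpha=\bar\partial u$ is $O(r^{-2})$. It is harmonic, since the Hodge Laplacian of a K\"ahler metric commutes with $\bar\partial$. Suppose that $\alpha=O(r^{-s})$ with $s>0$. In the chart $y$, the Hodge Laplacian differs from the scalar Laplacian of $g$, applied to the components, by a first-order term with coefficients $O(r^{-3})$ and a term of order zero with coefficients $O(r^{-4})$. So the components satisfy $\Delta\alpha_j=O(r^{-s-4})$. Extend them to smooth functions on $N$. Theorem~\ref{thm:laplace} and the uniqueness of decaying solutions give $\alpha=O(r^{-s'})$ whenever $s'\leq s+2$ and $s'<n-2$. By iteration, $\alpha=O(r^{-s})$ for every $s<n-2$. Integration by parts now gives
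\[
\int_{D_R}\bigl(|d\alpha|^2+|d^*\alpha|^2\bigr)\leq C_s\,R^{\,n-2-2s}.
\]
We choose $s>\frac{n-2}2$, let $R\to\infty$, and conclude that $d\alpha=0$.

Thus $\bar\alpha$ is a closed holomorphic $1$-form. The end is simply connected, so $\bar\alpha=dh$ there, with $h$ holomorphic. Since $dh=O(r^{-2})$, we may choose $h$ to tend to zero at infinity. By Theorem~\ref{thm:KR}, $h$ extends holomorphically to $N$, and the maximum principle gives $h=0$. Hence $\bar\alpha$ vanishes on the end, and therefore on $N$. This proves the claim.

Applying it to complex linear coordinates for $J_0$, we obtain a holomorphic map $\pi\colon N\to\C^m$ with $\pi=y+O(r^{-1})$. This map is proper. Since $d\pi=\Id+O(r^{-2})$, it is a biholomorphism over the complement of a large ball.
\end{proof}

\begin{theorem}\label{thm:zero}
Let $(M^n,g)$ be a compact connected Riemannian $\Spin^c$-manifold of dimension $n\geq4$, and let $\psi$ be a twistor spinor that vanishes somewhere. Then $\psi$ has exactly one zero $p$, and one of the following holds:
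\begin{enumerate}
\item $A$ is flat, and $(M,g)$ is conformally equivalent to the round sphere;
\item $A$ is not flat, $n=2m$, and $N=M\smallsetminus\{p\}$ with the metric $|\psi|^{-4}g$ is an AE K\"ahler manifold, carrying its canonical $\Spin^c$-structure and connection. Moreover, $N$ is a K\"ahler modification of $\C^m$, and $M$ is diffeomorphic to $N^\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:AE} and Theorem~\ref{thm:main}, $N=(M^\circ,\hat g)$ is a complete AE manifold with a parallel spinor. It has one end for each zero of $\psi$.

Suppose that $A$ is flat. Then $N$ is Ricci-flat by~\eqref{eq:ricci}, and we argue as in the spin case~\cite{KR1998}. The volume of a large ball in $N$, divided by the volume of the Euclidean ball of the same radius, tends to the number of ends. By the Bishop--Gromov theorem, $N$ is isometric to $\R^n$. So there is one zero, and $M$ is simply connected with $W=0$. By Kuiper's theorem~\cite{K1949}, $M$ is conformally equivalent to the round sphere.

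Suppose that $A$ is not flat. We claim that $\K=TN$. Otherwise, the universal cover of $N$ is a product $N_1\times N_2$, where $N_2$ is Ricci-flat, tangent to $\K^\perp$, and of positive dimension. The proof of Proposition~\ref{prop:local-zero} gives a geodesic tangent to $\K^\perp$ that tends to infinity in $N$. Let $(y_1,\gamma(s))$ be a lift of it. For any $x_1\in N_1$, the curve $(x_1,\gamma(s))$ stays at constant distance from this lift, so its projection also tends to infinity. Along this curve, $|\Ric|$ equals the norm of the Ricci tensor of $N_1$ at $x_1$. That norm must therefore be zero. Hence $N$ is Ricci-flat, and $A$ is flat by~\eqref{eq:ricci}, a contradiction.

So $N$ is K\"ahler, with its canonical $\Spin^c$-structure and connection. By Lemma~\ref{lem:modification}, it has one end and is a K\"ahler modification of $\C^m$. The smooth structure of $M$ at $p$ is given by the chart $y/|y|^2$. Let $\eta$ be a smooth function that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For large $R$, the map $y\mapsto y+\eta(r/R)(\pi(y)-y)$ is $C^1$-close to the identity. It therefore defines a diffeomorphism of $N$, which carries the chart $\pi$ to the chart $y$ near infinity. Hence $N^\infty$ is diffeomorphic to $M$.
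\end{proof}

Together with Theorem~\ref{thm:main}, this gives the global classification.

\begin{theorem}\label{thm:compact}
A compact connected Riemannian $\Spin^c$-manifold $(M^n,g)$ of dimension $n\geq4$, with auxiliary connection $A$, carries a twistor spinor if and only if at least one of the following holds.
\begin{enumerate}
\item Some metric conformal to $g$ carries a non-trivial parallel spinor. Its universal cover is then the product of a K\"ahler manifold and a Ricci-flat spin manifold with a parallel spinor.
\item Some metric conformal to $g$ carries a non-trivial real Killing spinor. Up to scale, its universal cover is then a Sasakian manifold or an Einstein spin manifold with a real Killing spinor, as classified in~\cite{B1993}.
\item For some $p\in M$, the manifold $M\smallsetminus\{p\}$ has an AE K\"ahler metric conformal to $g$, whose canonical $\Spin^c$-structure and connection are the given ones.
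\end{enumerate}
\end{theorem}

\begin{proof}
A twistor spinor without zeros gives~(1) or~(2), by Theorems~\ref{thm:main} and~\ref{thm:moroianu}. By Theorem~\ref{thm:zero}, a twistor spinor with a zero gives either~(3) or the round sphere with flat $A$, which belongs to~(2). Conversely, in each case~\eqref{eq:conformal} turns the parallel or Killing spinor into a twistor spinor for $g$. In case~(3), it extends across $p$ by Lemma~\ref{lem:isolated}.
\end{proof}

It remains to show that all the manifolds allowed by Theorem~\ref{thm:zero} occur.

\begin{theorem}\label{thm:realization}
Let $M$ be a compact connected manifold of dimension $n\geq4$. The following are equivalent.
\begin{enumerate}
\item For some metric, $\Spin^c$-structure and auxiliary connection, $M$ carries a twistor spinor with a zero.
\item $M$ is diffeomorphic to $S^n$, or $n=2m$ and $M$ is diffeomorphic to $N^\infty$ for a K\"ahler modification $N$ of $\C^m$.
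\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:zero} shows that (1) implies (2). For the converse, let $\pi\colon N\to\C^m$ be a K\"ahler modification that is biholomorphic over $\{|z|>R\}$. We first construct a K\"ahler metric on $N$ that is Euclidean outside a compact set; compare~\cite{J1999}.

Let $\omega_N$ be any K\"ahler form on $N$. The push-forward $\pi_*\omega_N$ is a closed positive $(1,1)$-current on $\C^m$, so it equals $i\partial\bar\partial w$ for a plurisubharmonic function $w$. On $\{|z|>R\}$, this function is smooth and strictly plurisubharmonic. Let $q=c(|z|^2-(R+2)^2)$. For large $c$, we have $q<w-1$ near $|z|=R+1$ and $q>w+1$ near $|z|=R+3$. On the shell between these spheres, take a regularized maximum $\tilde w$ of $w$ and $q$~\cite[Lem.~I.5.18]{De2012}. It is smooth and strictly plurisubharmonic, and it equals $w$ near the inner sphere and $q$ near the outer one. The forms $\omega_N$, $i\partial\bar\partial\tilde w$ and $i\partial\bar\partial q$ then patch to give the required metric $\hat g$. For $M=S^n$, we take instead $N=\R^n$ with the Euclidean metric and its spin structure.

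Choose a metric $g$ conformal to $\hat g$ that equals $|z|^{-4}\hat g$ near infinity. In the inverted chart it is Euclidean, so it extends smoothly to the one-point compactification $M$. The end is flat and simply connected. Over it, the canonical $\Spin^c$-structure is therefore the unique spin structure of a punctured ball, with the trivial auxiliary connection. So both extend over $\infty$. By~\eqref{eq:conformal} and Lemma~\ref{lem:isolated}, a unit parallel spinor of $\hat g$ gives a twistor spinor $\psi$ on $(M,g)$. Near infinity $|\psi|=|z|^{-1}$, so $\psi(\infty)=0$.
\end{proof}

\begin{remark}
Blowing up $k$ points of $\C^m$ gives twistor spinors with a zero on the connected sum of $k$ copies of $\overline{\CP}{}^m$, for all $k\geq1$ and $m\geq2$. Every K\"ahler modification of $\C^2$ is an iterated blow-up of points, so in dimension four these connected sums and $S^4$ form the complete list. The examples are far from rigid, since one may add to the K\"ahler form $i\partial\bar\partial$ of any small function with compact support.
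\end{remark}

\end{document}
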